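\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{assumpt}[thm]{Assumptions}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\pf}{\noindent{\em Proof:} }
\newcommand{\epf}{\hspace*{\fill}\rule{1.2ex}{1.2ex}\medskip}

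\begin{document}
\title{On twists of bicrossed products and of the `ax+b' group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the bicrossed products of two matched pairs $(C,A)$ and $(C,B)$ in a locally compact group always differ by a continuous twist. We also prove a converse, by classifying the coactions of a bicrossed product on type I factors. It follows that, up to cohomology, the `ax+b' group has exactly one nontrivial twist and its identity component has none.
\end{abstract}

\section{Introduction}

This paper concerns the existence and the classification of twists of bicrossed product quantum groups. Its starting point is a result of Stachura \cite[Proposition 3.5]{St1}. He considers a Lie group $G=BC$, globally decomposed into two closed subgroups, and a third closed subgroup $A$ for which $A\cap C=\{e\}$ and $AC\cap CA$ is open and dense. Under two further analytic assumptions he constructs a twist of the quantum group attached to $B$ and $C$. The twist is a multiplier of the $C^*$-algebra, and the twisted comultiplication satisfies the density conditions. We show that this holds for all matched pairs, with no further assumption, and then determine which other twists there are.

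Let $C$ be a closed subgroup of a second countable locally compact group $G$, and put $X=C\backslash G$. We call a closed subgroup $A$ a {\em complement} of $C$ if $A\cap C=\{e\}$ and $CA$ is conull in $G$. In other words, $(C,A)$ is a matched pair in the sense of \cite{BSV}. Each complement defines a bicrossed product comultiplication $\Delta_A$ on
$$M=L^\infty(X)\rtimes C\qquad\text{and on}\qquad S=C_0(X)\rtimes_r C .$$
We call $C$ {\em rigid} if it has no nontrivial Galois objects (Definition \ref{rigid}). The groups $\R$ and $\R^*$ are rigid.

\begin{thm}\label{main}
Let $B$ be a complement of $C$.
\begin{itemize}
\item[a)] For every complement $A$, the unitary $T_A$ of (\ref{defT}) is a twist of $\Delta_B$ and a multiplier of $S\ot S$. One has $T_A\Delta_B(\cdot)T_A^*=\Delta_A$, and this comultiplication satisfies the density conditions on $S$.
\item[b)] For every Borel $2$-cocycle $\omega:A\times A\to\T$, the unitary $\omega T_A$ is a twist of $\Delta_B$. Two such twists are cohomologous if and only if the pairs $(A,[\omega])$, with $[\omega]\in H^2(A;\T)$, are conjugate under $C$.
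\item[c)] If $C$ is rigid, every twist of $\Delta_B$ is cohomologous to some $\omega T_A$.
\end{itemize}
\end{thm}

Parts b) and c) come from Theorem \ref{class}, which needs no hypothesis on $C$. It classifies the coactions of $(M,\Delta_B)$ on type I factors by pairs $(A,N)$. Here $A$ is a closed subgroup with $AC$ conull, and $N$ is a factor with an action of $A$ such that $N\rtimes(A\cap C)$ is a type I factor. Such a pair is a complete invariant of a twist. The main application is the following.

\begin{thm}\label{axb}
The group von Neumann algebra of $\R\rtimes\R^*$ has exactly two cohomology classes of twists: the trivial one and Stachura's. Every twist of the group von Neumann algebra of the connected group $\R\rtimes\R_+$ is a coboundary, and this group has no nontrivial Galois objects.
\end{thm}

Two limitations should be stated. When $A\cap C\neq\{e\}$, a pair $(A,N)$ need not come from a twist (Example \ref{tree}), and {\em we give no criterion for when it does}. Also, Theorem \ref{axb} excludes quantizations of the connected group by twists and Galois objects, but says nothing about other constructions.

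Stachura applied his theorem to the `ax+b' group \cite{St1} and to the $\kappa$-Poincar\'e group \cite{St2}, and suggested that some of its assumptions are redundant. Bieliavsky, Gayral, Neshveyev and Tuset \cite{BGNT1} proved that his quantum `ax+b' group is the one of Baaj and Skandalis. They extended the twist to a class of semidirect products, and left open what can be done for the connected `ax+b' group. More twists of groups were constructed in \cite{GM,BGNT2,BGNT3}. As far as we know, these works contain the strongest earlier results; none of them determines all twists of the groups considered. For finite groups Theorem \ref{class} is a case of Ostrik's classification of fiber functors \cite{Os}, which served as our model. For compact open $C$, the fiber functor defined by a complement appears in \cite[Section 6]{VaV}. The passage from actions of $G$ to coactions of the bicrossed product is due to Baaj and Vaes \cite[Proposition 6.1]{BV}; our main step is to invert it. The use of coactions on type I factors to study twists and Galois objects is De Commer's \cite{DC1,DC2}.

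\medskip
We now fix the terminology. All groups are locally compact and second countable, and all von Neumann algebras have separable preduals. Tensor products are spatial, and $\cM(\cdot)$ denotes a multiplier algebra.

Let $(M,\Delta)$ be any locally compact quantum group \cite{KV}. A {\em twist} is a unitary $\Omega\in M\ot M$ with
$$(\Omega\ot1)(\Delta\ot\id)(\Omega)=(1\ot\Omega)(\id\ot\Delta)(\Omega).$$
The twists $\Omega$ and $(v\ot v)\Omega\Delta(v)^*$, for unitary $v\in M$, are {\em cohomologous}. The set of classes is $H^2(M,\Delta)$.

A {\em coaction} on a von Neumann algebra $Q$ is an injective unital normal $*$-homomorphism $\gamma:Q\to Q\ot M$ with $(\gamma\ot\id)\gamma=(\id\ot\Delta)\gamma$. An action $\alpha$ of a group $G$ is the same as a coaction of $L^\infty(G)$, through $\gamma(q)(g)=\alpha_g(q)$. A {\em $1$-cocycle} for $\gamma$ is a unitary $w\in Q\ot M$ with $(\id\ot\Delta)(w)=(w\ot1)(\gamma\ot\id)(w)$; then $\Ad w\circ\gamma$ is again a coaction.

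Coactions on $Q_1$ and $Q_2$ are {\em equivalent} if there is a {\em linking coaction} for them. This is a coaction $\gamma$ on an algebra $P$, with projections $p_1+p_2=1$ of central support $1$, such that $\gamma(p_i)=p_i\ot1$ and $p_iPp_i\cong Q_i$ equivariantly. It amounts to the same to say that, after tensoring with $\cB(\ell^2)$, the two coactions are conjugate up to a $1$-cocycle. Indeed, after tensoring there is a partial isometry $v$ from $p_1$ to $p_2$, and $(v^*\ot1)\gamma(v)$ is the cocycle. The converse is the usual $2\times2$ matrix trick. Equivalence preserves the property of being a type I factor, and equivalent group actions have equivariantly isomorphic centers.

We write $\Gal(M,\Delta)$ for the set of equivalence classes of coactions on type I factors. The notation refers to their relation with Galois objects \cite{DC1,DC2}, on which our proofs do not depend. For a group $A$, a projective representation and its cocycle give the familiar identification $\Gal(L^\infty(A))=H^2(A;\T)$.

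An {\em $\Omega$-corepresentation} is a unitary $Y\in\cB(K)\ot M$, with $K\ne0$, such that
\begin{equation}\label{corep}
(\id\ot\Delta)(Y)=Y_{12}Y_{13}\Omega_{23}.
\end{equation}
It defines the coaction $x\mapsto Y(x\ot1)Y^*$ on $\cB(K)$. By coassociativity, a unitary $\Omega$ that satisfies (\ref{corep}) for some $Y$ is a twist.

\begin{lem}\label{inj}
Every twist $\Omega$ has an $\Omega$-corepresentation. The associated coactions define an injective map $H^2(M,\Delta)\to\Gal(M,\Delta)$.
\end{lem}
\pf Let $W$ be as in (A2) of the Appendix. The twist identity gives
$$(\Delta\ot\id)(W\Omega^*)=W_{13}W_{23}\,(\id\ot\Delta)(\Omega^*)\,\Omega_{23}^*\Omega_{12}=(W\Omega^*)_{13}(W\Omega^*)_{23}\,\Omega_{12},$$
so $Y=(W\Omega^*)_{21}$ satisfies (\ref{corep}). The direct sum of two $\Omega$-corepresentations provides a linking coaction for them. Replacing $Y$ by $Y(1\ot v^*)$ leaves the coaction unchanged and replaces $\Omega$ by $(v\ot v)\Omega\Delta(v)^*$. So the map is well defined.

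Suppose that $Y$ and $Y'$ belong to $\Omega$ and $\Omega'$ and give equivalent coactions. After amplification and conjugation, $Y'$ and $wY$ implement the same coaction for some $1$-cocycle $w$. Then $wY$ is an $\Omega$-corepresentation and $Y'=wY(1\ot v^*)$ for a unitary $v\in M$. Hence $\Omega$ and $\Omega'$ are cohomologous.\epf

Section \ref{setup} describes the bicrossed products and their coactions. The twist is constructed in Section \ref{twist}, and the classification is carried out in Section \ref{all}. Section \ref{again} treats the `ax+b' group. The Appendix states the published results that we use.

\section{Setup}\label{setup}

The example to keep in mind is the group $G$ of affine maps of $\R$, acting on the right. Let $C=\R^*$ act by $z\cdot c=z/c$, so that $X=\R$. Let $B$ be the group of translations and $A$ the stabilizer of $-1$. Each of $A$ and $B$ moves the point $0$ freely through almost all of $X$. This is the only feature of the example that we retain.

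\begin{assumpt}
From now on $G$ is a group, $C$ is a closed subgroup, and $B$ is a fixed complement of $C$.
\end{assumpt}

The next lemma shows that the first two of the four assumptions in \cite{St1} already place us in this situation.

\begin{lem}\label{lie}
Let $G$ be a Lie group and $A$ a closed subgroup with $A\cap C=\{e\}$. If $AC\cap CA$ is open and dense, then $A$ is a complement of $C$.
\end{lem}
\pf The orbit $CA$ of $C\times A$ has interior points, so it is open and $\mathfrak g=\mathfrak c\oplus\mathfrak a$. A double coset $CgA$ is open exactly when $\mathfrak c+\Ad_g\mathfrak a=\mathfrak g$. As $CA$ is dense, it is the only open double coset. Therefore $G\setminus CA$ is the zero set of a real analytic determinant. This set has empty interior, so it is null.\epf

Let $A$ be a complement. By uniqueness of the quasi-invariant measure class on an orbit, both product maps $C\times A\to G$ and $A\times C\to G$ are measure class isomorphisms. So is the map $a\mapsto Ca$ from $A$ onto the conull Borel set $X_A=C\backslash CA$. We extend its inverse to a Borel section $\sigma_A:X\to G$ and define $\kappa_A:X\times C\to C$ by
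\begin{equation}\label{kappa}
\sigma_A(y)\,c=\kappa_A(y,c)\,\sigma_A(yc).
\end{equation}
Then $\kappa_A(y,cd)=\kappa_A(y,c)\kappa_A(yc,d)$. We use $\sigma_A$ to identify $L^\infty(A)$ with $L^\infty(X)$.

The algebra $M$ is generated by $L^\infty(X)$ and unitaries $\lambda_c$ with $\lambda_cf\lambda_c^*=f(\cdot\,c)$. The algebra $S\subset M$ is the closed linear span of the elements $\lambda(k)h$, where $h\in C_c(X)$, $k\in C_c(C)$ and $\lambda(k)=\int k(c)\lambda_c\,dc$.

If $u$ is a unitary representation of $C$ in a von Neumann algebra $Q$ and $s:X\to C$ is Borel, we write $u[s]\in Q\ot L^\infty(X)$ for the function $y\mapsto u_{s(y)}$. Note that
\begin{equation}\label{comm}
(1\ot\lambda_c)\,u[s]=u[s(\cdot\,c)]\,(1\ot\lambda_c).
\end{equation}

The following construction is that of \cite[Proposition 6.1]{BV}, in our notation.

\begin{prop}\label{gamma}
Let $\alpha$ be an action of $G$ on $R$, and let $Q=R\rtimes C$, with canonical unitaries $u_c$. For each complement $A$ there is an injective normal $*$-homomorphism $\gamma_A:Q\to Q\ot M$ with
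\begin{equation}\label{defgamma}
\gamma_A(r)=\big(y\mapsto\alpha_{\sigma_A(y)}(r)\big)\quad(r\in R),\qquad
\gamma_A(u_c)=u[\kappa_A(\cdot,c)]\,(1\ot\lambda_c).
\end{equation}
Write $\Delta_A$ for $\gamma_A$ in the case $R=L^\infty(X)$. Then $(\gamma_A\ot\id)\gamma_A=(\id\ot\Delta_A)\gamma_A$.
\end{prop}
\pf We drop the index $A$. The algebra $Q\ot M$ is the crossed product of $Q\ot L^\infty(X)$ by $\theta_c=\Ad(1\ot\lambda_c)$, and $w_c=u[\kappa(\cdot,c)]$ is a $\theta$-cocycle. By (\ref{kappa}), the first formula in (\ref{defgamma}) is an embedding of $R$ into $Q\ot L^\infty(X)$ that intertwines $\alpha_c$ with $\Ad w_c\circ\theta_c$. Passing to crossed products gives $\gamma$.

On $R$ and on $u_c$, the last assertion reduces respectively to
$$\sigma(y\sigma(z))=\sigma(y)\sigma(z),\qquad \kappa(y\sigma(z),c)=\kappa(y,\kappa(z,c)).$$
The first identity holds almost everywhere because $A$ is a group. For the second, move $c$ to the left in $\sigma(y)\sigma(z)c$ by applying (\ref{kappa}) twice.\epf

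The pair $(M,\Delta_A)$ is the bicrossed product quantum group, see (A1). On $L^\infty(X)=L^\infty(A)$ the map $\Delta_A$ is the comultiplication of the group $A$. If $G=BC$ is a Lie group, then $(S,\Delta_B)$ is the pair $(C^*_r(G_B),\Delta_0)$ of \cite{St1}.

\section{The twist}\label{twist}

Let $A$ be a complement. The two sections $\sigma_A$ and $\sigma_B$ differ by a function with values in $C$, and we put
\begin{equation}\label{defT}
t(y)=\sigma_A(y)\sigma_B(y)^{-1}\in C,\qquad T=T_A=\lambda[t]\in M\ot L^\infty(X).
\end{equation}
In the notation of \cite{St1} one has $t(Cb)=\tilde c_L(b)^{-1}$, so $T$ is the twist considered there. We first establish its algebraic properties, in a form that will be needed again later.

\begin{prop}\label{alg}
Let $Q=R\rtimes C$ be as in Proposition \ref{gamma}, and put $\tilde T=u[t]\in Q\ot M$. Then $\gamma_A=\Ad\tilde T\circ\gamma_B$ and
\begin{equation}\label{mixed}
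(\tilde T\ot1)(\gamma_B\ot\id)(\tilde T)=(1\ot T)(\id\ot\Delta_B)(\tilde T).
\end{equation}
In particular $T$ is a twist of $\Delta_B$, and $\Delta_A=\Ad T\circ\Delta_B$.
\end{prop}
\pf The first assertion holds on $R$ because $\sigma_A=t\sigma_B$. It holds on $u_c$ by (\ref{comm}), because $\kappa_A(y,c)=t(y)\kappa_B(y,c)t(yc)^{-1}$.

The two sides of (\ref{mixed}) can therefore be written as $(\gamma_A\ot\id)(\tilde T)(\tilde T\ot1)$ and $(\id\ot\Delta_A)(\tilde T)(1\ot T)$. As functions of the variable $z$ in the third leg, they are
$$u\big[y\mapsto\kappa_A(y,t(z))\,t(y\,t(z))\big](1\ot\lambda_{t(z)})\qquad\text{and}\qquad u\big[y\mapsto t(y\sigma_A(z))\big](1\ot\lambda_{t(z)}).$$
Fix $z\in X_A\cap X_B$ and put $a=\sigma_A(z)$, $b=\sigma_B(z)$, $c=t(z)=ab^{-1}$. For almost every $y$ we have $y\in X_A$ and $yc\in X_B$. Then $\sigma_A(y)a=\sigma_A(ya)$ and $\sigma_B(yc)b=\sigma_B(ya)$, so
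$$\kappa_A(y,c)\,t(yc)=\sigma_A(y)\,c\,\sigma_B(yc)^{-1}=\sigma_A(y)a\,\big(\sigma_B(yc)b\big)^{-1}=t(ya).$$
This proves (\ref{mixed}). The last statement is the case $R=L^\infty(X)$.\epf

It remains to show that $T$ is a multiplier. The function $t$ may be discontinuous, and $X_A$ need not be open. What matters is that $t$ behaves well along {\em every} orbit of $C$. A related regularization is used in \cite[Section 3]{BSV}. Convergence in measure on a group refers to a probability measure equivalent to Haar measure.

\begin{lem}\label{cont}
For every $x\in X$ one has $xc\in X_A$ for almost all $c\in C$. The map $x\mapsto(c\mapsto\sigma_A(xc))$ is continuous for convergence in measure. Consequently the same is true of $x\mapsto(c\mapsto t(xc))$.
\end{lem}
\pf For $g=ca\in CA$ write $a_R(g)=a=\sigma_A(Cg)$. Fix $g\in G$. Left translation preserves null sets, so $gca\in CA$ for almost all $(c,a)\in C\times A$. This condition just says that $gc\in CA$, which proves the first claim.

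If $g_n\to g$, then $a_R(g_n\,\cdot)\to a_R(g\,\cdot)$ in measure on $G$, by continuity of translations. In the coordinates $(c,a)$ this reads $a_R(g_nc)a\to a_R(gc)a$. Hence $a_R(g_nc)\to a_R(gc)$ in measure on $C$. Since $G\to X$ is open, the second claim follows. Applying it to both $A$ and $B$ gives the third.\epf

\begin{lem}\label{mult}
The map $f\mapsto f\circ t$ is a nondegenerate $*$-homomorphism $C_0(C)\to\cM(S)$.
\end{lem}
\pf Let $F$ be a bounded Borel function on $X$, and let $k\in C_c(C)$, $h\in C_c(X)$. For a vector $\xi$, the Cauchy--Schwarz inequality gives $\|F\lambda(k)h\xi\|^2\le\|k\|_1\int|k(c)|\,\|F\lambda_ch\xi\|^2dc$. Since $\lambda_c^*F\lambda_c=F(\cdot\,c^{-1})$, we obtain
\begin{equation}\label{est}
\|F\lambda(k)h\|^2\le\|k\|_1\,\sup_{x\in X}\,|h(x)|^2\int_C|k(c)|\,|F(xc^{-1})|^2\,dc .
\end{equation}

Now take $F=f\circ t$ with $f\in C_0(C)$, and put $F_x(c)=F(xc)$. By Lemma \ref{cont} the map $x\mapsto F_x$ is continuous into $L^2_{loc}(C)$. For a probability density $\varphi\in C_c(C)$, the function $F^\varphi(x)=\int\varphi(d)F(xd)\,dd$ is therefore bounded and continuous, so it belongs to $\cM(S)$.

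The function $(F^\varphi)_x$ is an average of right translates of $F_x$, and $\{F_x:x\in\operatorname{supp}h\}$ is compact in $L^2_{loc}(C)$. So $(F^\varphi)_x\to F_x$ uniformly for $x\in\operatorname{supp}h$ as the support of $\varphi$ shrinks to $e$. By (\ref{est}) applied to $F-F^\varphi$,
$$F\lambda(k)h=\lim F^\varphi\lambda(k)h\in S.$$
The same applies to $\overline F$, so $F\in\cM(S)$.

Finally choose $f_n\in C_c(C)$ with $0\le f_n\uparrow1$. The functions $x\mapsto\int|k(c)|\,|1-f_n(t(xc^{-1}))|^2dc$ are continuous by Lemma \ref{cont}, and they decrease to $0$ at every point. By Dini's theorem they converge uniformly on $\operatorname{supp}h$. By (\ref{est}), $(f_n\circ t)\lambda(k)h\to\lambda(k)h$, which is nondegeneracy.\epf

\noindent{\em Proof of Theorem \ref{main} a):} The function $c\mapsto c$ is a unitary in $\cM(C^*(C)\ot C_0(C))$. Apply $\lambda:C^*(C)\to\cM(S)$ to its first leg and the morphism of Lemma \ref{mult} to its second leg. The result is $T$, so $T\in\cM(S\ot S)$. Proposition \ref{alg} gives the twist identity and shows that the twisted comultiplication is $\Delta_A$. The density conditions for $\Delta_A$ hold by (A1).\epf

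In view of Lemma \ref{lie}, this contains \cite[Proposition 3.5]{St1}, without its assumptions (3) and (4).

\section{All twists}\label{all}

We first show that, up to equivalence, every coaction of $(M,\Delta_B)$ comes from an action of $G$.

\begin{lem}\label{land}
Let $\gamma$ be a coaction of $(M,\Delta_B)$ on $Q$. Suppose that $u$ is a continuous unitary representation of $C$ in $Q$ with
\begin{equation}\label{ucond}
\gamma(u_c)=u[\kappa_B(\cdot,c)]\,(1\ot\lambda_c).
\end{equation}
Put $R=\{q\in Q:\gamma(q)\in Q\ot L^\infty(X)\}$. Then there is an action of $G$ on $R$ such that $Q=R\rtimes C$, with canonical unitaries $u_c$, and $\gamma=\gamma_B$. If $(Q,\gamma,u)$ was obtained from an action of $G$, this construction recovers that action.
\end{lem}
\pf Let $\ell$ be the regular representation of $C$, and let $\delta:M\to M\ot W^*(C)$ be the dual coaction: $\delta(f)=f\ot1$ and $\delta(\lambda_c)=\lambda_c\ot\ell_c$. Its fixed point algebra is $L^\infty(X)$. On generators one checks that $(\id\ot\delta)\Delta_B=(\Delta_B\ot\id)\delta$.

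For $q\in Q$ the element $z=(\id\ot\delta)\gamma(q)$ therefore satisfies $(\gamma\ot\id\ot\id)(z)=(\id\ot\Delta_B\ot\id)(z)$. By (A2), $z\in\gamma(Q)\ot W^*(C)$. So the formula
$$(\gamma\ot\id)\delta_Q=(\id\ot\delta)\gamma$$
defines a coaction $\delta_Q$ of $W^*(C)$ on $Q$. Its fixed point algebra is $R$, and $\delta_Q(u_c)=u_c\ot\ell_c$ by (\ref{ucond}). By Landstad's theorem (A3), $Q=R\rtimes C$ for the action $\alpha_c=\Ad u_c$.

For $r\in R$ we have $(\gamma\ot\id)\gamma(r)=(\id\ot\Delta_B)\gamma(r)\in Q\ot L^\infty(X)\ot L^\infty(X)$. Hence $\gamma(R)\subset R\ot L^\infty(X)$. Thus $\gamma|_R$ is a coaction of $L^\infty(B)$, and there is an action $\beta$ of $B$ on $R$ with $\gamma(r)(y)=\beta_{\sigma_B(y)}(r)$. Applying $\gamma$ to $\alpha_c(r)=u_cru_c^*$ gives, for each $c$ and almost all $y$,
$$\beta_{\sigma_B(y)}\,\alpha_c=\alpha_{\kappa_B(y,c)}\,\beta_{\sigma_B(yc)} .$$

Define a Borel map $\phi:CB\to\Aut(R)$ by $\phi(cb)=\alpha_c\beta_b$. By (\ref{kappa}), the last identity says that $\phi(bc)=\beta_b\alpha_c$ for almost all $(b,c)$. So for almost all $g=cb$ and $g'=c'b'$,
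$$\phi(gg')=\alpha_c\,\phi(bc')\,\beta_{b'}=\phi(g)\phi(g').$$
By (A5), $\phi$ agrees almost everywhere with a continuous homomorphism $\tilde\alpha:G\to\Aut(R)$. For fixed $c$ and $b$, the identity $\tilde\alpha_{cgb}=\alpha_c\tilde\alpha_g\beta_b$ holds for almost all $g$, hence for all $g$. Taking $g=e$ shows that $\tilde\alpha$ extends both $\alpha$ and $\beta$. Therefore $\gamma=\gamma_B$.

If $(Q,\gamma,u)$ comes from an action of $G$ on $R_1$, then $\delta_Q$ is the dual coaction on $R_1\rtimes C$, so $R=R_1$. The two actions of $G$ agree on $B$ and on $C$, and $CB$ is dense.\epf

\begin{prop}\label{dual}
The assignment $R\mapsto(R\rtimes C,\gamma_B)$ is a bijection from the equivalence classes of actions of $G$ onto the equivalence classes of coactions of $(M,\Delta_B)$.
\end{prop}
\pf If $P$ links two actions of $G$, then $P\rtimes C$ links the corresponding coactions. So the map is well defined.

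Let $\gamma$ be a coaction on $Q$, and let $V\in\cB(\cH)\ot M$ be as in (A2). Then $V_{13}$ is a $1$-cocycle for the coaction $\id\ot\gamma$ on $\cB(\cH)\ot Q$. The coaction $\gamma'=\Ad V_{13}\circ(\id\ot\gamma)$ is equivalent to $\gamma$, and $\gamma'(m\ot1)=\Delta_B(m)_{13}$ for $m\in M$. So $u_c=\lambda_c\ot1$ satisfies (\ref{ucond}), and Lemma \ref{land} proves surjectivity.

Now let $(P,p_1,p_2)$ link $R_1\rtimes C$ and $R_2\rtimes C$. The sum $u_c=u_c^{(1)}+u_c^{(2)}$ of the canonical unitaries satisfies (\ref{ucond}). By Lemma \ref{land}, $P=R\rtimes C$ for an action of $G$ on $R$. The projections $p_i$ lie in $R$. They are fixed by $B$ and by $C$, hence by $G$. By the last statement of the lemma, $p_iRp_i=R_i$ with its original action. The central support of $p_i$ in $R$ is fixed by $C$, so it is central in $P$ and equals $1$. Thus $R$ links $R_1$ and $R_2$, which proves injectivity.\epf

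Consequently $\Gal(M,\Delta_B)$ is the set of classes of actions of $G$ for which $R\rtimes C$ is a type I factor. Such actions are transitive on the center.

\begin{lem}\label{trans}
If $G$ acts on $R$ and $R\rtimes C$ is a type I factor, then $\cZ(R)\cong L^\infty(A\backslash G)$ equivariantly, for a closed subgroup $A$ with $AC$ conull.
\end{lem}
\pf Write $\cZ(R)=L^\infty(E,\mu)$, where $E$ is a compact metrizable right $G$-space and $\mu$ is quasi-invariant. Represent $R$ faithfully on $K$, and let $Q=R\rtimes C$ act on $L^2(C;K)$, with $r\in R$ acting as $c\mapsto\alpha_c^{-1}(r)$. There are two commuting copies of $\cZ(R)$ on this space. One lies in $Q$. The other consists of the constant functions and lies in $Q'$.

Since $Q$ is a type I factor, $Q\vee Q'\cong Q\ot Q'$. So the joint spectral measure of the two copies on $E\times E$ is equivalent to $\mu\times\mu$. On the other hand, $F\in C(E\times E)$ acts as the element $(c,y)\mapsto F(yc^{-1},y)$ of $L^\infty(C)\ot\cZ(R)$. Hence $\mu\times\mu$ is carried by the $\sigma$-compact set $\{(yc^{-1},y):y\in E,\ c\in C\}$. By Fubini's theorem some orbit $y_0C$ is conull. Let $A$ be the stabilizer of $y_0$ in $G$. Then $\mu$ is a quasi-invariant measure on $y_0G\cong A\backslash G$, and $AC$ is conull.\epf

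\begin{defi}
An {\em admissible pair} $(A,N)$ consists of a closed subgroup $A\subset G$ with $AC$ conull and a factor $N$ with an action of $A$ such that $N\rtimes(A\cap C)$ is a type I factor. Two pairs $(A,N)$ and $(A',N')$ are {\em equivalent} if, for some $c\in C$, one has $A'=cAc^{-1}$ and the action on $N'$ is equivalent to the action on $N$ transported by $c$.
\end{defi}

\begin{thm}\label{class}
The assignment $(A,N)\mapsto\big((\Ind_A^GN)\rtimes C,\gamma_B\big)$ is a bijection from the equivalence classes of admissible pairs onto $\Gal(M,\Delta_B)$.
\end{thm}
\pf By Proposition \ref{dual}, Lemma \ref{trans} and (A4), every class comes from an action $R=\Ind_A^GN$ with $N$ a factor and $AC$ conull.

For any such $A$ and $N$ put $H=A\cap C$. Up to a null set, $G$ is the quotient of $A\times C$ by the relation $(ah,c)\sim(a,hc)$, $h\in H$. Therefore, as an action of $C$,
\begin{equation}\label{res}
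\Ind_A^GN\cong\Ind_H^CN .
\end{equation}
By (A4), $R\rtimes C\cong(N\rtimes H)\ot\cB(L^2(H\backslash C))$. This is a type I factor exactly when $(A,N)$ is admissible.

Equivalent pairs give equivalent actions of $G$, because conjugate pairs have isomorphic inductions and a linking action can be induced. Conversely, suppose that $P$ links $\Ind_A^GN$ and $\Ind_{A'}^GN'$. The resulting isomorphism of centers comes from a $G$-equivariant bijection $A'\backslash G\to A\backslash G$, say with $A'\mapsto Ag$. Since $A'C$ is conull, so is $AgC$. Thus $AgC$ meets $AC$, and $Ag=Ac^{-1}$ for some $c\in C$. After conjugating $(A,N)$ by $c$, we may assume that $A=A'$ and that the isomorphism of centers is the identity. By (A4), $P$ and its two invariant projections are then induced from $A$. This gives a linking action for $N$ and $N'$.\epf

If $A\cap C=\{e\}$, then $A$ is a complement and admissibility says that $N=\cB(K)$. The action is $\Ad\pi$ for a Borel projective representation $\pi$, say with
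$$\pi(ab)=\pi(a)\pi(b)\,\omega(a,b),$$
and its equivalence class is determined by $[\omega]\in H^2(A;\T)$. Every Borel $2$-cocycle $\omega$ arises in this way. We regard $\omega$ as an element of $L^\infty(X\times X)\subset M\ot M$.

\begin{prop}\label{ident}
The unitary $\omega T_A$ is a twist of $\Delta_B$. Its class in $\Gal(M,\Delta_B)$ is that of the pair $(A,\cB(K))$.
\end{prop}
\pf Write $\sigma=\sigma_A$, $\kappa=\kappa_A$, and $g=a_L(g)c_R(g)$ for $g\in AC$. The elements of $R=\Ind_A^G\cB(K)$ are the functions
$$F(g)=\Ad\pi(a_L(g))\big(f(c_R(g))\big),\qquad f\in L^\infty(C)\ot\cB(K).$$
Let $U$ be the quasi-regular representation of $G$ on $L^2(A\backslash G)=L^2(C)$. Then $Q=R\rtimes C=\cB(L^2(C))\ot\cB(K)$, where $F$ acts as $f$ and $u_c=U_c\ot1$. We shall implement $\gamma_A$ first and then pass to $\gamma_B$. Define
\begin{gather*}
D=(d\mapsto\lambda_d^{-1})\in L^\infty(C)\ot M,\qquad \cU=(y\mapsto U_{\sigma(y)})\in\cB(L^2(C))\ot L^\infty(X),\\
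\Pi=(y\mapsto\pi(\sigma(y)))\in\cB(K)\ot L^\infty(X),\qquad Z^0=\cU D,\qquad Z=Z^0_{13}\Pi_{23}\in Q\ot M .
\end{gather*}

1) {\em $Z$ implements $\gamma_A$.} We have $D(U_c\ot1)D^*=U_c\ot\lambda_c$. By (\ref{kappa}) and (\ref{comm}), $\cU(U_c\ot\lambda_c)\cU^*=U[\kappa(\cdot,c)](1\ot\lambda_c)$. So $Z(u_c\ot1)Z^*=\gamma_A(u_c)$.

For a function $\Phi$ on $C\times X$ we have
$$(D\Phi D^*)(d,y)=\Phi(d,yd^{-1}),\qquad(\cU\Phi\,\cU^*)(d,y)=\Phi(c_R(d\sigma(y)),y).$$
Write $d\sigma(y)=a'd'$ with $a'\in A$ and $d'\in C$. Then $yd'^{-1}=Ca'$, so $(Z^0\Phi Z^{0*})(d,y)=\Phi(d',Ca')$. Taking $\Phi(d,y)=\Ad\pi(\sigma(y))(f(d))$ we get
$$\big(Z(f\ot1)Z^*\big)(d,y)=\Ad\pi(a')(f(d'))=F(d\sigma(y)),$$
which is $\gamma_A(F)$.

2) {\em $Z$ is an $\omega$-corepresentation for $\Delta_A$.} Clearly $(\id\ot\Delta_A)(\cU)=\cU_{12}\cU_{13}$ and $(\id\ot\Delta_A)(\Pi)=\Pi_{12}\Pi_{13}\omega_{23}$. By (\ref{kappa}), $c_R(d\sigma(z)^{-1})=\kappa(z,d^{-1})^{-1}$ almost everywhere. So $\cU_{13}^*D_{12}\cU_{13}$ is the function $(d,z)\mapsto\lambda_{\kappa(z,d^{-1})}$, with values in the middle leg. Comparison with (\ref{defgamma}) gives
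$$(\id\ot\Delta_A)(D)=\cU_{13}^*D_{12}\cU_{13}D_{13}.$$
Hence $(\id\ot\Delta_A)(Z^0)=Z^0_{12}Z^0_{13}$. Now regard $Q$ as a single leg. The first copy of $\Pi$ commutes with the second copy of $Z^0$, since they occupy different tensor factors. Thus $(\id\ot\Delta_A)(Z)=Z_{12}Z_{13}\omega_{23}$.

3) By Proposition \ref{alg}, the unitary $Y=\tilde T^*Z$ implements $\gamma_B$. Using (\ref{mixed}) and $\Delta_B=\Ad T^*\circ\Delta_A$, we compute
\begin{align*}
(\id\ot\Delta_B)(Y)&=(\gamma_B\ot\id)(\tilde T^*)\,\tilde T_{12}^*T_{23}\cdot T_{23}^*Z_{12}Z_{13}\omega_{23}T_{23}\\
&=Y_{12}\tilde T_{13}^*Y_{12}^*\,Y_{12}Z_{13}(\omega T)_{23}=Y_{12}Y_{13}(\omega T)_{23}.
\end{align*}
So $Y$ is an $\omega T$-corepresentation, which proves both claims.\epf

\begin{defi}\label{rigid}
The group $C$ is {\em rigid} if every action of $C$ whose crossed product is a type I factor is equivalent to the translation action on $L^\infty(C)$.
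\end{defi}

By Proposition \ref{dual} with $G=C$ and $B=\{e\}$, rigidity means that $\Gal(W^*(C))$ is a single point. For abelian $C$ this set is $\Gal(L^\infty(\hat C))=H^2(\hat C;\T)$. The groups $\R$ and $\R\times\Z_2$ have no nontrivial continuous alternating bicharacters, so (A6) gives
\begin{equation}\label{H2}
H^2(\R;\T)=H^2(\R\times\Z_2;\T)=0 .
\end{equation}
In particular $\R_+\cong\R$ and $\R^*\cong\R\times\Z_2$ are rigid.

\medskip
\noindent{\em Proof of Theorem \ref{main} b) and c):} Part b) follows from Proposition \ref{ident}, Theorem \ref{class} and Lemma \ref{inj}.

Let $C$ be rigid and let $(A,N)$ be admissible. By (\ref{res}), $\Ind_{A\cap C}^CN$ is equivalent to $L^\infty(C)$. Comparing centers gives $A\cap C=\{e\}$. By Theorem \ref{class} and Proposition \ref{ident}, every element of $\Gal(M,\Delta_B)$ is therefore the class of some $\omega T_A$. Lemma \ref{inj} gives c).\epf

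The proof shows that for rigid $C$ the map $H^2(M,\Delta_B)\to\Gal(M,\Delta_B)$ is bijective. Rigidity cannot be dropped from c). For $G=C=\R^2$ the only complement is $\{e\}$, while $H^2(\hat C;\T)\ne0$. The next example shows that, for general $C$, the set $\Gal$ in Theorem \ref{class} cannot be replaced by $H^2$.

\begin{ex}\label{tree}
There are $G$, $B$, $C$ and an admissible pair that does not come from a twist.
\end{ex}
\pf Let $G$ be the automorphism group of the $5$-regular tree and $C$ the stabilizer of a vertex $o$. Let $B$ be the free product of five copies of $\Z_2$, acting simply transitively on the vertex set $X$.

Let $F=\Z_2^2$, and let $E$ be the group of sequences $(v_n)_{n\in\Z}$ in $F$ that vanish for $n\ll0$. Those that vanish for all $n<0$ form a compact open subgroup $H$. Put $A=E\rtimes\langle s\rangle$, where $s$ is the shift, so that $H=F\times sHs^{-1}$. The Bass--Serre tree of $A$ is $5$-regular. This makes $A$ a closed subgroup of $G$ with $AC=G$ and $A\cap C=H$. If $\Sigma\subset G$ is the set of elements moving $o$ to a neighbour, then $A\cap\Sigma=Hs\sqcup s^{-1}H$.

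Let $N=\bigotimes_{n\in\Z}M_2(\C)$, formed with a fixed pure state for $n<0$ and the trace for $n\ge0$. The group $F$ acts on $M_2(\C)$ through the Pauli matrices, and this gives an action of $E$ on $N$. The shift changes only one of the states, so it extends this to an action of $A$. The part $n\ge0$ of $N$ is a twisted group algebra of $\hat H$ with its dual action, and the part $n<0$ is a type I factor fixed by $H$. So $Q_0=N\rtimes H$ is a type I factor and $(A,N)$ is admissible.

Put $R=\Ind_A^GN$ and $Q=R\rtimes C$. Let $\rho:M\to M_5(\C)$ be the representation on the functions on the set $X_1$ of neighbours of $o$. If the class of $(A,N)$ came from a twist, then an amplification of $\gamma_B$ would be implemented by a unitary. The relative commutant of $(\id\ot\rho)\gamma_B(Q)$ in $Q\ot M_5(\C)$ would then be $M_5(\C)$.

By (\ref{kappa}) and (\ref{defgamma}), this relative commutant is the endomorphism algebra of the $Q$-bimodule $\bigoplus_{y\in X_1}Qu_{\sigma_B(y)}$, which is the part of $R\rtimes G$ supported on $\Sigma$. Apply the isomorphism of (A4), using a section with values in $C$. It preserves the decomposition by double cosets of $C$. So it turns this bimodule into an amplification of the $Q_0$-bimodule $Q_0u_s\oplus u_s^*Q_0$.

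The factor $Q_0$ is the crossed product of the type I factor $u_sQ_0u_s^*$ by the group $F$ of order $4$. Hence $(u_sQ_0u_s^*)'\cap Q_0\cong M_2(\C)$. Each of the two summands is therefore twice the unique irreducible $Q_0$-bimodule. The endomorphism algebra is $M_4(\C)$, not $M_5(\C)$.\epf

\section{`ax+b' again}\label{again}

Let $L=E\rtimes C$ with $E$ abelian, and take $G=\hat E\rtimes C$ and $B=\hat E$. Since $B$ is normal, $\kappa_B(y,c)=c$ and $\Delta_B(\lambda_c)=\lambda_c\ot\lambda_c$. The elements of $E$, viewed as functions on $X=\hat E$, are also group-like. So the Fourier transform identifies $(M,\Delta_B)$ with $W^*(L)$ and its usual comultiplication. Theorem \ref{main} now reads as follows.

\begin{cor}\label{semi}
If $E$ is abelian and $C$ is rigid, the cohomology classes of twists of $W^*(E\rtimes C)$ are in bijection with the $C$-conjugacy classes of pairs $(A,[\omega])$, where $A$ is a complement of $C$ in $\hat E\rtimes C$ and $[\omega]\in H^2(A;\T)$.
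\end{cor}

\noindent{\em Proof of Theorem \ref{axb}:} Take $E=\R$, and $C=\R^*$ or $C=\R_+$. Both choices of $C$ are rigid. The group $G$ consists of all affine maps of $X=\R$ in the first case and of the increasing ones in the second, and $C$ is the stabilizer of $0$.

A closed subgroup $A$ is a complement exactly when the orbit of $0$ under $A$ is free and conull. In that case $\dim A=1$. So the identity component $A_0$ is either the group $B$ of translations or the group of positive dilations about a point $z_0$.

If $A_0=B$, then $A=B$ by freeness. Otherwise $A$ normalizes $A_0$, so it fixes $z_0$, and $z_0\ne0$. The orbit of $0$ under $A_0$ is only a half-line. So $A$ must be the group of all dilations about $z_0$, negative ones included. This is impossible for $C=\R_+$. For $C=\R^*$ it is possible, and all these subgroups are conjugate under $C$ to the one with $z_0=-1$.

The complements are isomorphic to $\R$ or $\R^*$, so $H^2(A;\T)=0$ by (\ref{H2}). Corollary \ref{semi} gives one class for $C=\R_+$ and two classes for $C=\R^*$. For $z_0=-1$, the map $\sigma_A(z)$ is $x\mapsto(1+z)x+z$. Hence $t(z)=(1+z)^{-1}$, and $T_A$ is the twist of \cite[Section 4]{St1}.

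Finally let $L=\R\rtimes\R_+$. Since $\R_+$ is rigid, $\Gal(W^*(L))=H^2(W^*(L))$, and this is a single point. So $L$ is itself rigid. An $L$-Galois object is an ergodic integrable action on an algebra $R$ such that $R\rtimes L$ is a type I factor \cite[Proposition 2.1]{BGNT1}. By rigidity $\cZ(R)\cong L^\infty(L)$, so $R\cong L^\infty(L)\ot N$ by (A4), with $L$ acting by translations. Ergodicity forces $N=\C$.\epf

For $C=\R^*$, the quantum group $(M,\Delta_A)$ is the bicrossed product of two point stabilizers, that is, the Baaj--Skandalis quantum group \cite{VV}. It is therefore, up to isomorphism, the only new quantum group that twisting the `ax+b' group can produce. The classification does not depend on which complement is called $B$, so the Baaj--Skandalis quantum group also has exactly two classes of twists.

\section{Appendix}

We state the published results used above, adapted to our left--right conventions.

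\medskip\noindent
{\em (A1) Bicrossed products} \cite{VV}, \cite[Section 3]{BSV}. For a complement $A$ of $C$, the pair $(M,\Delta_A)$ is a locally compact quantum group with reduced $C^*$-algebra $S=C_0(X)\rtimes_rC$. In particular $\Delta_A(S)(1\ot S)$ and $\Delta_A(S)(S\ot1)$ span dense subspaces of $S\ot S$. These are the density conditions.

\medskip\noindent
{\em (A2) Quantum groups and coactions} \cite{KV}, \cite[Theorem 2.7]{Va}. A locally compact quantum group $(M,\Delta)$, in standard form on $\cH$, has unitaries $W\in M\ot\cB(\cH)$ and $V\in\cB(\cH)\ot M$ with
$$\Delta(m)=W^*(1\ot m)W=V(m\ot1)V^*,\quad(\Delta\ot\id)(W)=W_{13}W_{23},\quad(\id\ot\Delta)(V)=V_{12}V_{13}.$$
For a coaction $\gamma$ on $Q$ one has $\gamma(Q)=\{z\in Q\ot M:(\gamma\ot\id)(z)=(\id\ot\Delta)(z)\}$.

\medskip\noindent
{\em (A3) Landstad duality} \cite{La}. Let $\delta$ be a coaction of $W^*(C)$ on $Q$, and let $u$ be a continuous unitary representation of $C$ in $Q$ with $\delta(u_c)=u_c\ot\ell_c$. Then $Q=R\rtimes C$, where $R$ is the fixed point algebra of $\delta$ and $C$ acts by $\Ad u_c$. The coaction $\delta$ is the dual coaction.

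\medskip\noindent
{\em (A4) Induced actions} \cite{Ta1}, \cite[Section X.4]{Ta2}. For an action $\alpha$ of a closed subgroup $A\subset G$ on $N$, let
$$\Ind_A^GN=\{F\in L^\infty(G)\ot N:F(ag)=\alpha_a(F(g))\},$$
with $G$ acting by right translations. Induction is an equivalence between actions of $A$ and actions of $G$ equipped with an equivariant unital normal embedding of $L^\infty(A\backslash G)$ into the center. It commutes with taking centers, and $(\Ind_A^GN)^G=N^A$. A Borel section $\tau:A\backslash G\to G$ gives an isomorphism
$$(\Ind_A^GN)\rtimes G\cong(N\rtimes A)\ot\cB(L^2(A\backslash G)).$$
It sends $F$ to $F\circ\tau$ and $u_g$ to $\big(y\mapsto u_{\tau(y)g\tau(yg)^{-1}}\big)(1\ot U_g)$, where $U$ is the quasi-regular representation.

\medskip\noindent
{\em (A5) Almost homomorphisms} \cite[Appendix B]{Zi}. A Borel map $\phi$ from $G$ to a Polish group that satisfies $\phi(gg')=\phi(g)\phi(g')$ for almost all $(g,g')$ agrees almost everywhere with a continuous homomorphism. We apply this to $\Aut(R)$, with the topology of pointwise norm convergence on the predual.

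\medskip\noindent
{\em (A6) Cocycles on abelian groups} \cite{Kl}. For an abelian group $A$, the map $\omega\mapsto\big((a,b)\mapsto\omega(a,b)\overline{\omega(b,a)}\big)$ embeds $H^2(A;\T)$ into the group of continuous alternating bicharacters of $A$.

\end{document}
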